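# One conserved charge implies integrability for nondegenerate spin chains with medium range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study translation invariant Hermitian spin chains with interaction range $\ell\ge3$. Gombor and Pozsgay conjectured that integrability of such chains is decided by the conservation of one operator of range $2\ell-1$. We prove that their test is sufficient, for every range and every local dimension, provided that the two-body coupling between the two ends of the Hamiltonian density is an invertible matrix. In fact any single local charge of range larger than $\ell$ is enough. It forces commuting charges of all but finitely many of the ranges $r(\ell-1)+1$, a medium range Lax operator (possibly of range larger than $\ell$), and a regular solution of the Yang-Baxter equation. Conversely, the test is necessary up to a remainder of range $\ell$. We also prove the conjectured factorization of the $R$-matrix of the glued chain, with no assumption on the Hamiltonian.

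## I. Introduction

Integrable spin chains are usually built from a solution of the Yang-Baxter equation, and the Hamiltonian appears at the end of the construction. The inverse question is much harder: given a Hamiltonian, is it integrable? For nearest neighbor chains the traditional answer is the Reshetikhin condition [1], which Grabowski and Mathieu turned into a conjectural test based on one three-site charge [2].

Gombor and Pozsgay extended this circle of ideas to medium range chains [3]. Their framework rests on three conjectures, stated for three site interactions:

- a Hamiltonian is integrable if and only if a specific five-site operator is conserved (Conjecture 3 of [3]);
- the $R$-matrix of the chain with glued sites factorizes into Lax operators (Conjecture 4);
- every integrable three site Hamiltonian has a three site Lax operator (Conjecture 5).

The test and the Lax formalism continue to be used in the search for new models [4,5].

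### A. Integrability tests in the literature

Hokkyo proved that conservation of the energy current implies infinitely many commuting charges, at any finite range [6]. He also treated families of Hamiltonians that obey a generalized Reshetikhin condition for all values of a parameter. Sanatani, Shiraishi and Ishii proved that the Reshetikhin condition of a nearest neighbor chain implies a regular $R$-matrix of difference form [7]. They left the non-difference case open.

Both works rely on the boost operator, and as noted in [6], it does not generate the charges of a general medium range chain. For three site interactions the energy current contains $[h_j,h_{j+1}]+2[h_j,h_{j+2}]$. The charge of [3] contains the two commutators with equal weights, together with a free correction term.

In the opposite direction, the method of Shiraishi [8] excludes charges by studying their longest terms. It gives a necessary condition for nearest neighbor chains obeying an injectivity and a uniqueness assumption [9]. An all-or-nothing alternative for the charges is known for isotropic nearest neighbor chains [10] and for inversion symmetric spin-1/2 zigzag chains [11]. It can fail for non-Hermitian bosonic chains [12].

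### B. The goals of this paper

We prove the all-or-nothing alternative for an open and dense set of Hamiltonians of each range, and we show that the integrable side always fits into the framework of [3]. No boost operator, symmetry or family of Hamiltonians is assumed.

The method is the following. An approximate charge has a commutator with $H$ whose longest term obstructs any improvement. We extend this term to a string that wraps around a finite ring. The resulting operator is a commutator with $H$, and if one extra charge exists, it also commutes with $H$. Hermiticity then forces it to vanish. This last implication was used for local operators in [6]; the new step is to apply it to wrapping operators.

Section II states the results, and Section III develops the tools. The charges are constructed in Section IV, and the Lax operators and $R$-matrices in Section V. Section VI gives examples and Section VII lists what remains open. Two technical proofs are in the Appendices.

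## II. Preliminaries

### A. Notations

The local space is $\mathbb C^d$. Let $\mathfrak g=\mathrm{End}(\mathbb C^d)$ and let $\mathfrak s$ be its traceless part. We fix a Hermitian orthonormal basis $t_1,\dots,t_\nu$ of $\mathfrak s$, with $\nu=d^2-1$, and put $t_0=1$. The shift by one site is $\tau$, we write $x_j=\tau^j(x)$, and $\mathcal U$ is the cyclic shift on a ring of $L$ sites.

A *local sum* is $X=\sum_j x_j$ with $x$ of finite support. Additive constants are dropped. Put $\mathcal A_0=\mathfrak s$ and
$$\mathcal A_m=\mathfrak s\otimes\mathfrak g^{\otimes(m-1)}\otimes\mathfrak s\qquad(m\ge1),$$
acting on the sites $0,\dots,m$. Every local sum has a unique density in $\bigoplus_m\mathcal A_m$, which we call *aligned*. The largest $m$ that occurs is the degree $\deg X$, and the corresponding component is the *leading term*. The range is $\deg X+1$.

A *charge* is a local sum that commutes with $H$, equivalently, one that commutes with $H$ on all large rings.

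For $x\in\mathcal A_m$ and $y\in\mathcal A_{m'}$ with $m,m'\ge1$ define
$$x\circ y=[x,\tau^m(y)]\in\mathcal A_{m+m'},\qquad [x,y]_\circ=x\circ y-y\circ x. \tag{2.1}$$
This product is associative, because successive commutators act on different sites. Powers such as $a^r$ refer to it. If $\deg X\le m$ and $\deg Y\le m'$, with components $x$ and $y$ in these degrees, then $\deg[X,Y]\le m+m'$. The component of $[X,Y]$ in degree $m+m'$ is $[x,y]_\circ$.

Throughout, $H=\sum_jh_j$ is Hermitian, with range $\ell=k+1$ and leading term $a\in\mathcal A_k$.

### B. Medium range Lax operators

Following [3], a *regular Lax operator* with $D$ auxiliary spins $A=(a_1,\dots,a_D)$ is
$$\mathcal L_{A,j}(u)=\mathcal P_{a_1j}\cdots\mathcal P_{a_Dj}\,\check{\mathcal L}_{a_1\dots a_Dj}(u),\qquad \check{\mathcal L}(0)=1 .$$
Here $\mathcal P$ is the permutation. We call $\check{\mathcal L}$ the *gate*; its range is $D+1$.

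The transfer matrix is $t(u)=\mathrm{Tr}_A\,\mathcal L_{A,L}(u)\cdots\mathcal L_{A,1}(u)$. To any fixed order in $u$, on large rings,
$$t(u)=\mathcal U^D e^{K(u)},\qquad K(u)=\sum_{n\ge1}u^nK_n=\log\big(\cdots\check{\mathcal L}_1\check{\mathcal L}_0\check{\mathcal L}_{-1}\cdots\big). \tag{2.2}$$
By the Baker-Campbell-Hausdorff formula the $K_n$ are local sums. Each $K_n$ is the sum of translates of the $n$-th Taylor coefficient of the gate, plus terms built from lower coefficients. The Lax operator *generates* $H$ if $K_1=H$.

For the gate $e^{uh}$ we have $K_2=-\frac12\sum_{i<j}[h_i,h_j]$. The test of [3] asks whether
$$Q_{2\ell-1}=\sum_{i<j}[h_i,h_j]+\sum_j\tilde h_j \tag{2.3}$$
is conserved for some $\tilde h$ of range at most $\ell$.

The other relations of the framework are
$$R_{AB}(u,v)\mathcal L_{A,j}(u)\mathcal L_{B,j}(v)=\mathcal L_{B,j}(v)\mathcal L_{A,j}(u)R_{AB}(u,v), \tag{2.4}$$
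$$R_{AB}(u,v)R_{AC}(u,w)R_{BC}(v,w)=R_{BC}(v,w)R_{AC}(u,w)R_{AB}(u,v), \tag{2.5}$$
$$R_{AB}(u,u)=\mathcal P_{AB},\qquad R_{AB}(u,0)\propto\mathcal L_{A,b_D}(u)\cdots\mathcal L_{A,b_1}(u). \tag{2.6}$$

### C. Main results

**Definition.** Let $J^{\alpha\beta}$ be the coefficient of $t_\alpha\otimes1\otimes\cdots\otimes1\otimes t_\beta$ in $a$. We call $H$ *nondegenerate* if the $\nu\times\nu$ matrix $J$ is invertible.

All other couplings are arbitrary.

**Theorem 1.** *Let $H$ be nondegenerate. Then either every charge is a combination of $H$ and one-site charges, or all of the following hold.*

*(i) There is a set $\mathcal G\subset\{2,3,\dots\}$ with fewer than $d^{2\ell}$ elements, and for each positive integer $r\notin\mathcal G$ a charge $X_r$ of range $r(\ell-1)+1$. The $X_r$ commute with all charges. Together with the one-site charges they span all charges.*

*(ii) Let $r_0=\max(\mathcal G\cup\{1\})$. For every $D\ge r_0(\ell-1)$, $H$ is generated by a regular Lax operator of range $D+1$, with an $R$-matrix satisfying (2.4)–(2.6). Both are analytic near the origin. Range $\ell$ is possible if and only if $\mathcal G$ is empty.*

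*(iii) For some $\tilde h$ the commutator $[H,Q_{2\ell-1}]$ has range at most $\ell$. It can be made zero if and only if $2\notin\mathcal G$.*

*The second alternative holds whenever $H$ is generated by a regular Lax operator, of any range, with commuting transfer matrices.*

The leading term of $Q_{2\ell-1}$ is $a^2$, which is nonzero for nondegenerate $H$. This gives the following.

**Corollary.** *A nondegenerate chain that passes the test (2.3) has infinitely many commuting charges and is Yang-Baxter integrable. If $[H,Q_{2\ell-1}]$ has range larger than $\ell$ for every $\tilde h$, then there is no charge beyond $H$ and the one-site charges.*

The next theorem needs neither Hermiticity nor nondegeneracy. For $k=2$ it is Conjecture 4 of [3].

**Theorem 2.** *Let $R(u,v)$ act on two blocks of $k$ spins, be analytic near the origin, and satisfy (2.5) and $R(u,u)=\mathcal P$. Suppose that the transfer matrix built from $R(u,0)$ commutes with the one-site shift on every ring whose length is divisible by $k$. Then there is an analytic regular Lax operator of range $k+1$ such that*
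$$R_{A,(1,\dots,k)}(u,0)=\mathcal L_{A,k}(u)\cdots\mathcal L_{A,1}(u),$$
*and (2.4) holds with the same $R$.*

## III. Integrability structures

### A. The local conservation equation

Let $\check{\mathcal L}(u)$ be any gate on the sites $0,\dots,D$. Define, order by order in $u$,
$$\alpha(z)=e^{-K}ze^{K},\qquad \sigma(z)=\check{\mathcal L}_0^{-1}\tau(z)\check{\mathcal L}_0,$$
$$\mathcal D(z)=(\check{\mathcal L}_{-1}\check{\mathcal L}_{-2}\cdots)^{-1}\,z\,(\check{\mathcal L}_{-1}\check{\mathcal L}_{-2}\cdots).$$

Let $X$ be a local sum of degree $\kappa$ with aligned density $x$. Put
$$\tilde x=\check{\mathcal L}_0^{-1}\cdots\check{\mathcal L}_\kappa^{-1}\,x\,\check{\mathcal L}_\kappa\cdots\check{\mathcal L}_0 .$$
Every operator on the sites $0,\dots,\kappa+D$ has the form $o+(1-\tau)v+\text{const}$. Here $o$ is aligned of degree at most $\kappa+D$, and $v$ acts on the sites $0,\dots,\kappa+D-1$. Since $\sigma=\tau+O(u)$, there are power series $o(u)$ and $v(u)$ of the same kind with
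$$\tilde x-\tau^D(x)=o+(1-\sigma)v+\text{const}. \tag{3.1}$$
For $o=0$ this is a finite range form of Sutherland's equation [13].

**Lemma 1.** *If $[X,K_j]=0$ for all $j<n$, then $o=u^no_n+O(u^{n+1})$, where $o_n$ is the aligned density of $[X,K_n]$. In particular $\deg[X,K_n]\le\kappa+D$. Moreover, $X$ commutes with all $K_n$ if and only if (3.1) can be solved with $o=0$.*

*Proof.* We have $\alpha(x)=\mathcal D(\tilde x)$, $\mathcal D(\tau^Dx)=\tau^Dx$ and $\mathcal D\sigma=\tau\mathcal D$. Apply $\mathcal D$ to (3.1) and sum over translations. The terms with $v$ cancel, leaving
$$\alpha(X)-X=\sum_j\tau^j\mathcal D(o).$$
Since $\mathcal D=1+O(u)$, comparing the lowest nonzero orders proves the claims. ∎

### B. Leading terms as matrix product operators

Let $\mathcal M_m$ be the space of $\nu\times\nu$ matrices with entries in $\mathfrak g^{\otimes m}$, and set $\mathcal M_m=0$ for $m<0$. We multiply these as matrices and concatenate the entries by the tensor product. An element is thus a sum of words in the letters $t_0,\dots,t_\nu$ with matrix coefficients.

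Define $\Theta\in\mathcal M_1$ by $\Theta^{\gamma\alpha}=[t_\gamma,t_\alpha]$. For $m\ge1$ write $x\in\mathcal A_m$ as $\sum t_\alpha\otimes x^{\alpha\beta}\otimes t_\beta$, and send it to $\Theta\,(x^{\alpha\beta})\in\mathcal M_m$. This map is injective because $\mathfrak s$ has no center, and it turns $\circ$ into the product of $\mathcal M$. We therefore identify
$$\mathcal A_m=\Theta\mathcal M_{m-1},$$
and write $[\,,]_\circ$ also for the commutator in $\mathcal M$.

Every word of $a$ begins with a traceless letter. The word $p_c=t_c\otimes1\otimes\cdots\otimes1$ of length $k$, with $1\le c\le\nu$, has the coefficient
$$B_c=-(\mathrm{ad}\,t_c)\,J .$$
From now until the end of Section V B, $H$ is nondegenerate. Appendix A proves two properties:

- **(P1)** There is an $N_0$ such that for every $N\ge N_0$ the products $B_{c_1}\cdots B_{c_N}$ span all $\nu\times\nu$ matrices.
- **(P2)** If $\Gamma B_c=B_c\Gamma'$ for all $c$, then $\Gamma=\Gamma'$ is a scalar.

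By (P1) there are matrices $E_c,E'_c$ with $\sum_cE_cB_c=\sum_cB_cE_c'=1$. Extracting the coefficient of $p_c$ at one end of a word therefore lets us cancel $a$ from either side of a product in $\mathcal M$.

**Lemma 2.** *If $F\in\mathcal M_m$ commutes with $a$, then $F\in\mathbb C\,a^{m/k}$ when $k$ divides $m$, and $F=0$ otherwise.*

*Proof.* Suppose $m\ge k$. Extracting $p_c$ at the left end of $aF=Fa$ gives $F=Ga$ with $G\in\mathcal M_{m-k}$, and cancellation shows that $G$ commutes with $a$. We may therefore assume $m<k$. For $m=0$ use (P2).

For $0<m<k$ consider words that begin with some $p_c$. They carry the identity at site $m$, so they do not occur in $Fa$. Their coefficients in $aF$ then vanish, which gives $B_cF=0$ for all $c$. Hence $F=0$. ∎

In particular, every charge of positive degree has a leading term proportional to some $a^r$.

For $F\in\mathcal M_L$ define an operator on the ring of $L$ sites by
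$$\mathrm{cyc}(F)=\sum_{j=0}^{L-1}\mathcal U^j(\mathrm{Tr}\,F)\,\mathcal U^{-j},$$
where the trace is over the matrix indices. It satisfies $\mathrm{cyc}(FG)=\mathrm{cyc}(GF)$.

When $k$ divides $L$ we put $W_L=\mathrm{cyc}(a^{L/k})$. It is nonzero for large $L$ by (P1), and $W_L^\dagger=(-1)^{L/k}W_L$. Hence
$$\mathrm{tr}\,W_L^2\neq0\quad\text{for large }L. \tag{3.2}$$

**Lemma 3.** *Let $F\in\mathcal M_m$. If $\mathrm{cyc}(Fa^N)=0$ for infinitely many $N$, then $F=[a,\Gamma]_\circ$ with $\Gamma\in\mathcal M_{m-k}$. If in addition $m>k$ and $F\in\mathcal A_m$, then $\Gamma\in\mathcal A_{m-k}$.*

The proof is in Appendix B.

**Lemma 4.** *Let $X$ be a local sum that commutes with $W_L$ for infinitely many $L$. Then it does so for all large $L$ divisible by $k$. If it also commutes with $\mathrm{cyc}(Fa^N)$ for infinitely many $N$, then it does so for all large $N$.*

*Proof.* Choose $q$ with $qk\ge k+\deg X$. Let $\Xi=\sum_{j=0}^{k-1}[x_j,a^q]\in\mathcal M_{qk}$, where the commutator is taken entry by entry. Then
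$$[X,W_{Nk}]=N\,\mathrm{cyc}(\Xi a^{N-q}).$$
By Lemma 3, $\Xi=[a,\Gamma]_\circ$, and the first claim follows.

In $[X,\mathrm{Tr}(Fa^N)]$, the terms of $X$ that start within the first $N-q+1$ factors $a$ give the telescoping sum
$$\sum_{i=0}^{N-q}\mathrm{Tr}\big(Fa^i\,\Xi\,a^{N-q-i}\big)=\mathrm{Tr}\big(F\,[a^{N-q+1},\Gamma]_\circ\big).$$
All other terms of $X$ lie within a fixed distance of $F$. Hence $[X,\mathrm{cyc}(Fa^N)]=\mathrm{cyc}(F'a^{N-q'})$, with $F'$ and $q'$ independent of $N$. Now apply Lemma 3 to $F'$. ∎

### C. Wrapping operators

Let $Y$ be a local sum of degree $D\ge1$, with aligned density $y$ and leading term $b$. Take the gate $\check{\mathcal L}=e^{wy}$ and put $S=\check{\mathcal L}_{L-1}\cdots\check{\mathcal L}_0$.

Let $g$ run over the words on the sites $0,\dots,D-1$. An operator on the sites $0,\dots,L+D-1$ can be expanded as $z=\sum_g\langle g|z\rangle\otimes\tau^L(g)$. We regard $\langle g|z\rangle$ as an operator on the ring of $L$ sites, and define
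$$T(w)=\sum_g\langle g|SgS^{-1}\rangle .$$
This is the trace of $L$ copies of the map $g\mapsto\check{\mathcal L}g\check{\mathcal L}^{-1}$, each of which emits one site. It is therefore translation invariant.

**Lemma 5.** *Let $L=\mu+ND$ with $\mu,N\ge1$, and let $Z$ be the coefficient of $w^{N+1}$ in $T(w)$. Let $X$ be a local sum with $\deg X<\mu$ and $\deg[X,Y]\le\mu$, and let $f$ be the component of $[X,Y]$ in degree $\mu$. Then*
$$[X,Z]=(-1)^{N+1}\mathrm{cyc}(fb^N). \tag{3.3}$$
*If $\mu=D$, then $Z=(-1)^{N+1}\mathrm{cyc}(b^{N+1})/(N+1)$.*

The operator $Z$ does not depend on $X$, and the proof of Theorem 1 relies on this.

*Proof.* Define the insertions
$$I_0(z)=\sum_g\langle g|S[z,g]S^{-1}\rangle,\qquad I(z)=\sum_{j=0}^{L-1}\mathcal U^jI_0(z)\,\mathcal U^{-j}.$$
They have three properties.

- $[x,T]=I_0(\tilde x)$, because $S^{-1}xS=\tilde x$.
- $I(\tau^Dx)=0$, because $\tau^Dx$ commutes with every $g$.
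- $I(\sigma v)=I(v)$. Indeed $\check{\mathcal L}_0[\sigma v,g]\check{\mathcal L}_0^{-1}=[\tau v,\check{\mathcal L}_0g\check{\mathcal L}_0^{-1}]$, so by cyclicity of the trace $\sigma$ moves the insertion one step along the ring.

Equation (3.1) thus gives
$$[X,T]=\sum_{j\ge1}w^jI(o_j),$$
where $o_1$ is the aligned density of $[X,Y]$ and $\deg o_j\le\deg X+D<\mu+D$.

We now find the lowest order of $I_0(z)$ for $z\in\mathcal A_m$. The word $g=1$ does not contribute. Let $i\ge0$ be the last nontrivial site of $g$. The operator $[z,g]$ ends no later than site $\max(m,i)$. Each power of $w$ brings one commutator with some $y_j$, which moves the right end by at most $D$. A contribution to $\langle g|\cdot\rangle$ must end at site $L+i$. Therefore $I_0(z)$ has order at least $(L-m)/D$ in $w$.

For $m=\mu$, the order $N$ is attained only when $i=0$ and the commutators are taken with the leading terms of $y_\mu,y_{\mu+D},\dots,y_{\mu+(N-1)D}$. Summing over $g=t_\gamma$ gives the coefficient $(-1)^{N+1}\mathrm{Tr}(zb^N)$.

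It follows that the components of $o_1$ below degree $\mu$, and all $o_j$ with $j\ge2$, enter $[X,T]$ only from the order $w^{N+2}$. This proves (3.3). The last claim follows in the same way from $\partial_wT=I(y)$. ∎

## IV. Conserved charges

If no charge has degree larger than $k$, Lemma 2 gives the first alternative of Theorem 1. We assume from now on that $X$ is a charge with leading term $a^s$, where $s\ge2$.

### A. Vanishing of the obstructions

**Proposition.** *Let $Y$ be a local sum with leading term $a^r$, and let $\deg[H,Y]\le m$ with $m\ge k$. Then*
$$\deg[X,Y]\le m':=m+(s-1)k. \tag{4.1}$$
*If $m>k$, the component $e$ of $[H,Y]$ in degree $m$ equals $[a,z]_\circ$ for some $z\in\mathcal A_{m-k}$.*

*Proof.* We use the Jacobi identity in the form
$$[H,[X,Y]]=[X,[H,Y]]. \tag{4.2}$$
All rings below are taken large.

*Step 1: $H$ commutes with $W_L$.* Apply Lemma 5 with $X$ in the role of $Y$, and with $\mu=D=sk$. Then $Z$ is a nonzero multiple of $W_L$, and (3.3) gives $[H,Z]=0$. Lemma 4 extends this to all large $L$ divisible by $k$.

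*Step 2: the statement about $e$ holds whenever (4.1) does.* Let $m>k$, and let $f$ be the component of $[X,Y]$ in degree $m'$. In degree $m'+k$, equation (4.2) reads $[a,f]_\circ=[a^s,e]_\circ$. By Lemma 2,
$$f=\sum_{i=0}^{s-1}a^i\,e\,a^{s-1-i}+c\,a^{m'/k}, \tag{4.3}$$
where $c=0$ unless $k$ divides $m'$.

Take the wrapping operator $Z$ of $Y$ on the ring $L=m'+Nrk$. Since $m'>sk$ and $m'>m$, Lemma 5 applies to both $X$ and $H$:
$$[X,Z]=\pm\big(s\,\mathrm{cyc}(e\,a^{s-1+rN})+c\,W_L\big),\qquad[H,Z]=0. \tag{4.4}$$
So $H$ commutes with $[X,Z]$. By Step 1 it commutes with $\mathrm{cyc}(ea^{s-1+rN})$. By Lemma 4 it commutes with $\mathrm{cyc}(ea^{M})$ for all large $M$.

Next take the wrapping operator $Z'$ of $Y$ on the ring $L=m+Nrk$. Since $m>k$, Lemma 5 gives
$$[H,Z']=\pm\,\mathrm{cyc}(e\,a^{rN}).$$
Thus $[H,[H,Z']]=0$. Because $H$ is Hermitian, $\mathrm{ad}\,H$ is diagonalizable on the finite ring, so $[H,Z']=0$. Lemma 3 now gives $e=[a,z]_\circ$ with $z\in\mathcal A_{m-k}$.

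*Step 3: $X$ commutes with $W_L$.* Consider the special choice $Y=\sum_{i<j}[x_i,x_j]$, which has leading term $a^{2s}$. For the gate $e^{ux}$ we have $K_1=X$ and $K_2=-Y/2$. Both $H$ and $X$ commute with $K_1$, so Lemma 1 gives
$$\deg[H,Y]\le(s+1)k,\qquad\deg[X,Y]\le2sk .$$
Hence Step 2 applies, with $m=(s+1)k$ and $m'=2sk=\deg Y$. It shows that the first term in (4.4) vanishes. In this case $Z$ is itself a nonzero multiple of $W_L$, so $[X,W_L]=c'W_L$ for some number $c'$. Multiplying by $W_L$ and taking the trace gives $c'=0$, by (3.2). Lemma 4 extends the result to all large $L$ divisible by $k$.

*Step 4: (4.1) always holds.* Suppose that $\mu=\deg[X,Y]>m'$. The right side of (4.2) has degree at most $m'+k$, so the leading term of $[X,Y]$ commutes with $a$. By Lemma 2 it equals $c\,a^{\mu/k}$ with $c\ne0$.

Since $\mu>sk$, Lemma 5 on the ring $L=\mu+Nrk$ gives $[X,Z]=\pm cW_L$. By Step 3,
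$$\pm c\,\mathrm{tr}\,W_L^2=\mathrm{tr}\big([W_L,X]\,Z\big)=0,$$
which contradicts (3.2). ∎

### B. The tower of charges

Fix $r\ge1$ and start with any $Y$ whose leading term is $a^r$. Then $m=\deg[H,Y]<(r+1)k$. If $m>k$, replace $Y$ by $Y-\sum_jz_j$, with $z$ from the Proposition. This lowers $m$, and it preserves the leading term because $m-k<rk$. After finitely many steps we reach a local sum $Y_r$ with
$$\text{leading term }a^r,\qquad\deg[H,Y_r]\le k. \tag{4.5}$$

Let $\mathcal G$ be the set of $r$ for which no charge has degree $rk$. The commutators $[H,Y_r]$ with $r\in\mathcal G$ are linearly independent, since a linear relation would produce a charge of an excluded degree. They lie in a space of dimension $(d^2-1)d^{2k}$. Hence $|\mathcal G|<d^{2\ell}$.

It remains to prove commutativity. Local sums carry the positive definite inner product
$$\langle X,Y\rangle=\lim_{L\to\infty}L^{-1}d^{-L}\,\mathrm{tr}(X^\dagger Y).$$
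The charges are closed under adjoints and commutators. Choose an orthogonal Hermitian basis of them, in order of increasing degree. By Lemma 2 it consists of one-site charges and one element $X_r$ for each $r\notin\mathcal G$.

The commutator of two basis elements has degree at most the larger of their degrees. This is clear if one of them is a one-site charge. Otherwise it follows from (4.1) with $m=k$, applied with the longer of the two in the role of $X$.

On basis elements the form $\langle X,[X',X'']\rangle$ is totally antisymmetric. Take three distinct basis elements, at least one of which is an $X_r$. One of the three has strictly the largest degree, and it is orthogonal to the commutator of the other two. So the form vanishes on this triple. Hence every $X_r$ commutes with all charges, which proves (i).

For (iii), put $Q=\sum_{i<j}[h_i,h_j]$. Lemma 1 gives $\deg[H,Q]\le2k$. The difference $Y_2-Q$ has degree below $2k$, and its commutator with $H$ has degree at most $2k$. If its degree exceeded $k$, its leading term would commute with $a$, contrary to Lemma 2. So $Y_2$ has the form (2.3). The same argument applies to a charge with leading term $a^2$, and (iii) follows.

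## V. Lax operators and R-matrices

### A. From commuting charges to the R-matrix

This Subsection uses no assumption on the Hamiltonian. A *gauge transformation* of a gate is
$$\check{\mathcal L}\mapsto\lambda\,\tau(G)\,\check{\mathcal L}\,G^{-1},$$
where $G$ acts on the sites $0,\dots,D-1$, $\lambda$ is a scalar, and both equal 1 at the origin. It acts as $\mathcal L_{A,j}\mapsto\lambda G_A\mathcal L_{A,j}G_A^{-1}$ and does not change $K$.

**Lemma 6.** *Consider two gates of the same range, given by formal power series in one or more variables. If their series $K$ agree up to some order, then they are related by a gauge transformation up to that order. The operator $G$ is unique up to a scalar factor.*

*Proof.* Suppose that the gates agree below order $n$ and differ by $\delta$ at order $n$. Equality of $K$ gives $\sum_j\delta_j=0$ modulo constants. Thus $\delta=\tau(g)-g+\text{const}$, and a gauge transformation removes it.

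For uniqueness, let $G$ fix a gate, and normalize it so that $G-1$ is traceless. The lowest term $g$ of $G-1$ satisfies $\tau(g)-g=\text{const}$, so $g=0$. ∎

This is a perturbative version of the fundamental theorem of matrix product states [14]. For nearest neighbor chains, the passage from (2.4) to (2.5) is also treated in [15].

**Lemma 7.** *If the $K_n$ of an analytic regular Lax operator commute with each other, then there is an analytic $R$-matrix satisfying (2.4)–(2.6).*

*Proof.* The products $\mathcal L_{A,j}(u)\mathcal L_{B,j}(v)$ and $\mathcal L_{A,j}(v)\mathcal L_{B,j}(u)$ are regular Lax operators with $2D$ auxiliary spins. Their transfer matrices are $t(u)t(v)$ and $t(v)t(u)$, so they have the same series $K(u)+K(v)$. By Lemma 6 they are conjugate by some $\check R_{AB}(u,v)$, and taking determinants shows that $\lambda=1$. Then $R=\mathcal P_{AB}\check R$ satisfies (2.4).

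We use Artin's approximation theorem [16]: a formal power series solution of a finite system of analytic equations can be replaced by a convergent solution that agrees with it to any prescribed order. So we may take $\check R$ analytic, with $\check R(0,0)=1$. We normalize it by $\det\check R=1$.

The other relations follow from the uniqueness in Lemma 6. First, $\check R(u,u)$ is a scalar and hence equals 1.

Second, the two sides of (2.5), multiplied by $\mathcal P_{AC}$, both conjugate $\mathcal L_{A,j}(u)\mathcal L_{B,j}(v)\mathcal L_{C,j}(w)$ into $\mathcal L_{A,j}(w)\mathcal L_{B,j}(v)\mathcal L_{C,j}(u)$. They are therefore proportional, and they are equal because their determinants agree.

Finally, conjugation by $\mathcal L_{B,j}(0)$ permutes the labels $b_1,\dots,b_D,j$ cyclically. So $\mathcal L_{A,b_D}(u)\cdots\mathcal L_{A,b_1}(u)$ solves (2.4) at $v=0$. It equals $\mathcal P_{AB}$ at $u=0$, and hence it is proportional to $R_{AB}(u,0)$. ∎

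### B. Construction of the Lax operator

Let $D\ge r_0k$. We build a formal gate $1+uh+\cdots$ of range $D+1$ such that every $K_n$ with $n\ge2$ lies in the span of the $X_r$. An order by order construction for nearest neighbor chains of difference form is given in [7].

Suppose that this has been achieved below order $n$. Lemma 1 gives $\deg[H,K_n]\le D+k$. If $\deg K_n>D$, the leading term of $K_n$ commutes with $a$. It is then proportional to $a^r$ with $r>r_0$, and we can cancel it by subtracting a multiple of $X_r$. Repeating this, we write $K_n$ as a combination of the $X_r$ plus a remainder of degree at most $D$. We cancel the remainder by our choice of the $n$-th coefficient of the gate.

The resulting $K_n$ commute with $H$ and with a basis of the one-site charges. By Lemma 1 this is equivalent to finitely many analytic equations, namely (3.1) with $o=0$ for each of these operators. Artin's theorem gives a convergent solution whose gate is still $1+uh+O(u^2)$.

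The new $K_n$ are charges that commute with all one-site charges. By (i) they commute with each other, and Lemma 7 supplies the $R$-matrix.

If $\mathcal G$ is empty we may take $D=k$. Conversely, suppose that $D=k$ and that the $K_n$ commute. Then
$$K'(u)=\sum_j\tau^j\mathcal D(\check{\mathcal L}^{-1}\partial_u\check{\mathcal L}).$$
The coefficient of $u^{n-1}$ has leading term $(-1)^{n-1}a^n$, so $\mathcal G$ is empty. This proves (ii).

For the last sentence of Theorem 1, let $H$ be generated by a Lax operator of range $D+1$ with commuting transfer matrices. Suppose that all $K_n$ have degree at most $k$. Consider $\alpha(t_\gamma)$, with $t_\gamma$ at site $0$. At order $u^n$, the part that reaches site $nk$ is $[t_\gamma,a^n]/n!$, which is nonzero for some $\gamma$. But $\alpha(t_\gamma)=\mathcal D(\check{\mathcal L}_0^{-1}t_\gamma\check{\mathcal L}_0)$ acts trivially beyond site $D$. This is a contradiction for $nk>D$. Theorem 1 is proved. ∎

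### C. Factorization property of the R-matrix

We now prove Theorem 2. The operator $\check R(u)=\mathcal PR(u,0)$ is a gate for the glued chain. Let $K^R$ be its series (2.2), which by assumption is invariant under the one-site shift.

Any gate $\check{\mathcal L}$ of range $k+1$ defines a gate $\Lambda=\check{\mathcal L}_{k-1}\cdots\check{\mathcal L}_0$ for the glued chain, with the same series $K$. We choose $\check{\mathcal L}$ order by order so that $K=K^R$.

Suppose that they agree below order $n$. By Lemma 6 for the glued chain, $\check R$ is gauge equivalent to $\Lambda+u^n\delta+\cdots$, with $\delta$ acting on the sites $0,\dots,2k-1$. Therefore
$$K_n^R-K_n=\sum_j\tau^{kj}(\delta).$$
The left side is invariant under $\tau$. Any word occurring in it also occurs with its first nontrivial letter at site $k-1$. The right side then forces it to end no later than site $2k-1$. So the difference is a local sum of degree at most $k$, and we can absorb it into the $n$-th coefficient of $\check{\mathcal L}$.

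In the end Lemma 6 gives $\check R=\lambda\,\tau^k(G)\Lambda G^{-1}$. Replacing $\check{\mathcal L}$ by $\lambda^{1/k}\tau(G)\check{\mathcal L}G^{-1}$ gives $\check R=\Lambda$, which is the claimed factorization.

The map $\check{\mathcal L}\mapsto\Lambda$ has the differential $\delta\mapsto\sum_{j=0}^{k-1}\delta_j$ at the identity. This is injective, so the map has an analytic local left inverse, and $\check{\mathcal L}(u)$ converges.

The Yang-Baxter equation makes the $K_n$ commute, so Lemma 7 gives some $R'$ satisfying (2.4). Both $R$ and $R'$ then satisfy (2.4) for the Lax operator $R(u,0)$ of the glued chain. By Lemma 6 they are proportional, and (2.4) holds with $R$. ∎

A related statement for injective matrix product states, namely that a translation invariant state has a translation invariant representation, appears in [14].

## VI. Examples

### A. Nondegenerate models

The hard rod deformed XXZ model of [3] has the leading term
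$$a=\tfrac12\big(\sigma^x_1\sigma^x_3+\sigma^y_1\sigma^y_3+\Delta\,\sigma^z_1\sigma^z_3\big)P^\bullet_2,\qquad P^\bullet=\tfrac12(1-\sigma^z).$$
Thus $J=\frac14\mathrm{diag}(1,1,\Delta)$, and Theorem 1 applies for $\Delta\ne0$.

For any $SU(d)$ invariant chain in the fundamental representation, $J$ is a multiple of the identity. Theorem 1 then applies at every range, as soon as the two-body exchange between the end sites is nonzero. An example is the four site model
$$h=2(\mathcal P_{14}-1)(\mathcal P_{23}-1)-\mathcal P_{13}-\mathcal P_{24},$$
for which $J=-\frac12$. It was identified in [3] through the conservation of $Q_7$. By the Corollary, that one commutation relation implies its Yang-Baxter integrability.

### B. Some assumption is needed

If a nearest neighbor chain is regarded as a three site chain, $\tilde h$ can be chosen so that $Q_5=0$. The test is then passed trivially.

Necessity can also fail for degenerate chains. Consider free fermions on a three-leg ladder, with one-particle Hamiltonian
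$$\epsilon(z)=(z+z^{-1})\begin{pmatrix}1&&\\&2&\\&&3\end{pmatrix}+\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$
The Jordan-Wigner transformation turns it into a nearest neighbor chain with $d=8$. Place one copy on the even sites and one on the odd sites. The resulting three site chain has infinitely many commuting charges, given by the powers of $\epsilon(z)$.

Suppose that it passes the test (2.3). Trace out the odd sites and keep the number conserving quadratic part, which is conserved separately. We obtain a matrix Laurent polynomial
$$q(z)=(z^2-z^{-2})\,\mathrm{diag}(1,4,9)+q_1z+q_0+q_{-1}z^{-1}$$
that commutes with $\epsilon(z)$.

For large and for small $|z|$ the eigenvalues of $\epsilon$ are distinct, so $q$ is a quadratic polynomial in $\epsilon$. The coefficient of $\epsilon^2$ is the matrix element $q_{13}(z)$, because $\epsilon_{13}=0$ and $(\epsilon^2)_{13}=1$. Comparing eigenvalues shows that it tends to $1$ as $z\to\infty$ and to $-1$ as $z\to0$. But a Laurent polynomial bounded at both ends is constant, a contradiction.

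This integrable chain therefore fails the test and has no three site Lax operator. Conjectures 3 and 5 of [3] cannot hold for all Hamiltonians.

## VII. Discussion

For nondegenerate Hermitian chains of any range, three properties are equivalent: having one charge longer than the Hamiltonian, having infinitely many commuting charges, and being generated by a medium range Lax operator with a regular Yang-Baxter $R$-matrix. The test of [3] implies all three. The factorization conjecture of [3] holds without restriction.

We have not shown that the finite set $\mathcal G$ is empty. Step 2 of the Proposition requires $m>k$, so it leaves the remainder of range $\ell$ in (4.5). For this reason the necessity of the test is proved only up to such a remainder, and the Lax operator may be longer than the Hamiltonian. We know of no nondegenerate chain with nonempty $\mathcal G$.

Chains with singular $J$ are not covered by Theorem 1. These include the Bariev model and the interaction-round-a-face models of [3]. Lemmas 1 and 5 remain valid for them. What is missing is a replacement for Lemmas 2 and 3 when the matrices $B_c$ are reducible.

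## Appendix A: The matrices $B_c$

Put $C_c=\mathrm{ad}\,t_c$. These matrices are Hermitian and antisymmetric, and $\sum_cC_c^2=\gamma$ is a positive scalar. We first show that
$$\dim[\mathfrak s,V]>\dim V \tag{A.1}$$
for every nonzero proper subspace $V\subset\mathfrak s$.

Let $P$ be the orthogonal projector on $V$, and let $V'=[\mathfrak s,V]$. The operator $\Phi=\gamma^{-1}\sum_cC_cPC_c$ satisfies $0\le\Phi\le1$, has image $V'$, and has trace $\dim V$. So $\dim V'\ge\dim V$.

If equality holds, $\Phi$ is the projector on $V'$. Then $1-\Phi=\gamma^{-1}\sum_cC_c(1-P)C_c$ annihilates $V'$, which means $[\mathfrak s,V']\subset V$. The Jacobi identity and $\mathfrak s=[\mathfrak s,\mathfrak s]$ give $[\mathfrak s,V]\subset[\mathfrak s,V']\subset V$. This contradicts the simplicity of $\mathfrak s$, and (A.1) follows.

*Proof of (P1).* Since $J$ is invertible, (A.1) shows that the products of $\nu$ matrices $B_c$, applied to any nonzero vector, span $\mathfrak s$. A family with this property is called primitive. By [17], the products of any sufficiently large fixed length of a primitive family span the full matrix algebra. (The normalization to a quantum channel assumed there is achieved by a similarity and a rescaling, using the Perron-Frobenius theorem.) ∎

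*Proof of (P2).* With $\Gamma''=J\Gamma'J^{-1}$ we have $\Gamma C_c=C_c\Gamma''$. Subtract a common scalar from $\Gamma$ and $\Gamma''$ so that $V=\ker\Gamma''$ is nonzero. Then $[\mathfrak s,V]\subset\ker\Gamma$. Transposing the relation gives $[\mathfrak s,\ker\Gamma^T]\subset\ker\Gamma''^T$. Hence
$$\dim V\ge\dim[\mathfrak s,\ker\Gamma^T]\ge\dim\ker\Gamma\ge\dim[\mathfrak s,V].$$
By (A.1), $V=\mathfrak s$. So $\Gamma''=\Gamma=0$ after the subtraction. ∎

## Appendix B: Strings on a ring

Here we prove Lemma 3 by induction on $m$. Each term of $\mathrm{cyc}(Fa^N)$ tiles the ring with one $F$-tile of length $m$ and $N$ $a$-tiles of length $k$. An $a$-tile can start only at a traceless letter.

**The case $m=0$.** The coefficient of the word $p_{c_1}\cdots p_{c_N}$ gives
$$\sum_i\mathrm{Tr}\big(B_{c_1}\cdots(FB_{c_i})\cdots B_{c_N}\big)=0. \tag{B.1}$$
We show that $FB_c=[\Gamma,B_c]$ for some $\Gamma$. This is the known description of the null tangent vectors of a matrix product state [18], and we include a short proof.

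Let $\varepsilon^2=0$, and let $\mathcal S_N$ be the complex span of the products of $N$ matrices $B_c+\varepsilon FB_c$. By (B.1), for infinitely many $N$ the trace of every element of $\mathcal S_N$ has no $\varepsilon$ part.

No $\mathcal S_N$ contains a nonzero multiple of $\varepsilon$. Otherwise (P1) would place all multiples of $\varepsilon$ in every $\mathcal S_{N'}$ with $N'\ge N+2N_0$. For $N\ge N_0$ we therefore have $\mathcal S_N=\{G+\varepsilon\delta_N(G)\}$, with linear maps $\delta_N$ satisfying
$$\delta_{N+N'}(GG')=\delta_N(G)G'+G\,\delta_{N'}(G').$$

Setting one factor equal to 1, in either order, shows that $\delta_N(1)$ is a scalar. It is additive in $N$, hence proportional to $N$, and the trace condition forces it to vanish. Then $\delta_N$ is independent of $N$ and is a derivation of the matrix algebra, so $\delta_N=[\Gamma,\cdot\,]$.

Since $1\in\mathcal S_N$, we have $B_c+\varepsilon FB_c\in\mathcal S_{N+1}$, and thus $FB_c=[\Gamma,B_c]$. This reads $(\Gamma-F)B_c=B_c\Gamma$, and (P2) gives $F=0$.

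**The case $0<m<k$.** Consider a ring word $\omega\,p_{c_1}\cdots p_{c_N}$, where $\omega$ occupies the sites $0,\dots,m-1$. At most one $a$-tile starts within $\omega$. If none does, $F$ covers $\omega$. If one does, it must start at site $0$, and $F$ must start at site $k$, where the letter is the identity.

If $\omega$ begins with the identity, the second tiling is impossible. By (P1) the coefficient of $\omega$ in $F$ is then zero. So all words of $F$ begin with a traceless letter, and the second tiling never contributes. The first tiling and (P1) now give $F=0$.

**The case $m\ge k$.** We claim that
$$F\in a\mathcal M_{m-k}+\mathcal M_{m-k}a. \tag{B.2}$$
If not, there is a linear functional $\varphi(F)=\sum_{\gamma,\beta}\varphi_{\gamma\beta}(F^{\gamma\beta})$ that vanishes on this subspace and has $\varphi(F)=1$.

Call the sites $0,\dots,m-1$ the window. Divide the rest of the ring into a first, a middle and a last segment. Their lengths are multiples of $k$, and at least $\max(m,N_0k)$. By (P1), for each segment and each matrix unit $E_{\beta\gamma}$ there is a functional $\pi_{\beta\gamma}$, supported on products of the words $p_c$, that sends the corresponding power of $a$ to $E_{\beta\gamma}$. Apply
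$$\sum_{\gamma,\beta}\varphi_{\gamma\beta}\otimes\pi_{\beta1}\otimes\pi_{11}\otimes\pi_{1\gamma}$$
to $\mathrm{cyc}(Fa^N)$. The tiling in which $F$ fills the window contributes $\varphi(F)=1$.

In any other tiling, $F$ misses the last segment or the first one. Suppose that it misses the last. The $a$-tiles there must align with the words $p_c$, so a tile begins at site $0$, and it is an $a$-tile. The contribution has the form $\sum\varphi_{\gamma\beta}\big((aG_\beta)^{\gamma1}\big)$ with $G_\beta\in\mathcal M_{m-k}$. This equals $\varphi(aG)=0$, where the $\beta$-th column of $G$ is the first column of $G_\beta$. If $F$ misses the first segment, the window ends with an $a$-tile, and in the same way the contribution is $\varphi(G'a)=0$.

The total is 1, which contradicts $\mathrm{cyc}(Fa^N)=0$. This proves (B.2).

Write $F=aG+G'a=[a,G]_\circ+(G+G')a$. Then $\mathrm{cyc}\big((G+G')a^{N+1}\big)=0$ for infinitely many $N$. By induction $G+G'=[a,\Gamma']_\circ$, so $F=[a,\Gamma]_\circ$ with $\Gamma=G+\Gamma'a$.

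Finally, let $F\in\mathcal A_m$ with $m>k$. Then $\Gamma a=a\Gamma-F$ lies in $\Theta\mathcal M_{m-1}$. Cancelling $a$ on the right gives $\Gamma\in\Theta\mathcal M_{m-k-1}=\mathcal A_{m-k}$. ∎
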